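# Reusable Resources Without Large Capacities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jobs arrive online and are assigned irrevocably to servers, which they occupy for a while and then release. When reward rates lie in $[1,R]$ and durations in $[1,D]$, Ekbatani, Feng, Kash and Niazadeh obtained competitive ratio $(1+o(1))\ln(RD)$ for large capacities and asked what is possible for small ones. We obtain this ratio for all capacities, including one, even with random durations. We also prove a lower bound that matches our guarantee up to an additive constant: for $D\ge2$ and $R\ge D^{\Omega(1)}$, the optimal ratio at every capacity is
$$\ln(RD)+\ln\ln R+\ln\ln D\pm O(1).$$
When rewards and duration distributions depend only on the server, we obtain two exact results without knowing the distributions. The optimal deterministic guarantee at capacity $c$ is $1-(1+1/c)^{-c}$ for arbitrary distributions. The optimal randomized guarantee is $1-1/e$, already at capacity one, for distributions with decreasing failure rate.

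## 1. Introduction

### 1.1 Model

Server $i$ has $c_i\ge1$ units of capacity. Finitely many jobs arrive at times $t_1\le t_2\le\cdots$, one by one even when times coincide. Each job reveals its compatible servers. It must immediately be rejected or assigned to a free unit of one of them.

Assigning job $j$ to server $i$ earns $w_{ij}$ and occupies the unit during $[t_j,t_j+T_{ij})$. Durations may be random and are independent across jobs. The input is fixed in advance.

OPT is the best expected reward of a policy that knows the whole input, decides on jobs in order, and learns a duration only after making the assignment. For deterministic durations this is the offline optimum. An algorithm has *ratio* $\rho$ if $\mathrm{OPT}\le\rho\,\mathbb E[\mathrm{ALG}]$ on every input. We study two settings.

* **Heterogeneous.** The reward $w_{ij}$ and the law of $T_{ij}$ are revealed on arrival. With $d_{ij}=\mathbb E T_{ij}$ and parameters $1\le D\le W$, they satisfy
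$$T_{ij}\ge1,\qquad d_{ij}\le D,\qquad d_{ij}\le w_{ij}\le W.$$
Online job assignment [11] is the special case with deterministic durations, rates $w_{ij}/d_{ij}\in[1,R]$, and $W=RD$.
* **Stationary.** Here $w_{ij}=r_i>0$, and $T_{ij}$ has a law $F_i$ on $(0,\infty]$ that is unknown to the algorithm.

### 1.2 Previous results

**Heterogeneous setting.** The following results are for deterministic durations.

* As capacities tend to infinity, Ekbatani et al. [11] obtain ratio $\ln(RD)+3\ln\ln\max(R,D)+O(1)$. For integer durations the coefficient 3 becomes 1.
* Chen, Wang, Zhou and Zhou [6] improve the coefficient 3 to 2 for capacities much larger than $\ln^2(RD)$. They need only a local bound on the rates.
* The lower bounds in both papers exceed $\ln(RD)$ by at most a constant.
* For small capacities, classify-and-randomly-select [4] gives $O(\log 2R\cdot\log 2D)$. For a single server, Nekouyan, Sun, Boutaba and Tan [15] obtain $1+\ln R$ when $D=1$ and $O(\log 2D)$ when $R=1$.

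Small capacity is the first open problem listed in [11].

**Stationary setting.** Guarantees here are fractions of OPT, and $c=\min_i c_i$.

* Goyal, Iyengar and Udwani [12] obtain $1-1/e-O(\sqrt{\log c/c})$ when the $F_i$ are known. For their distribution-free rank-based rule, they prove the limit $1-1/e$ only for special distributions.
* Chowdhury [8] obtains $1-(1+1/c)^{-c}$ for deterministic durations, and a weaker distribution-dependent bound for random ones.
* At capacity one with a common deterministic duration, Cheng [7] obtains $1-1/e$, improving on $0.589$ [9].
* At capacity one with general $F_i$, Bei, Tang and Wu [5] obtain $0.511966$ for equal rewards and $0.500034$ for arbitrary rewards.

### 1.3 New results

**Theorem 1.** In the heterogeneous setting, for arbitrary capacities, a randomized algorithm has ratio
$$\ln W+\ln\ln(eW)+\ln\ln(eD)+11 .$$
For each fixed $\varepsilon>0$, an algorithm that knows neither $W$ nor $D$ has ratio $O(\log W\,(\log\log W)^{1+\varepsilon})$ as $W\to\infty$.

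The second statement is false for $\varepsilon=0$ [11].

**Theorem 2.** Let $R,D\ge2$ and $\max(R,D)\le W\le RD$. Consider one server of any capacity, with deterministic durations in $[1,D]$, rates in $[1,R]$, and rewards at most $W$. Every randomized algorithm has ratio at least
$$\ln W+\ln\ln R+\ln\ln\min(R,D)-O(1).$$
If durations are restricted to integers, every algorithm has ratio at least $\ln W+\ln\ln\min(R,D)-O(1)$. The constants are absolute.

Taking $R=W$, and then $W=RD$, gives the main result.

**Corollary.** Fix any number of servers and any capacities.

1. For all $2\le D\le W$, the optimal ratio in the heterogeneous setting is $\ln W+\ln\ln W+\ln\ln D\pm O(1)$.
2. For $R,D\ge2$ with $R\ge D^\varepsilon$, the optimal ratio for online job assignment is $\ln(RD)+\ln\ln R+\ln\ln D\pm O_\varepsilon(1)$.

In these ranges, large capacities and deterministic durations are together worth only an additive constant. Theorem 2 also shows that for $R=D$ the double-logarithmic terms of [11] (integer durations) and [6] (real durations) are necessary. Hence real durations are strictly harder than integer ones.

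**Theorem 3.** In the stationary setting, for arbitrary unknown $F_i$, a deterministic algorithm earns at least $\bigl(1-(1+1/c)^{-c}\bigr)\mathrm{OPT}$ in expectation.

No deterministic algorithm does better, even with infinite durations [13]. In particular, the asymptotic guarantee $1-1/e$ requires no knowledge of the distributions.

A law with survival function $\bar F(a)=\Pr[T>a]>0$ has *decreasing failure rate* (DFR) if $\bar F(a+s)/\bar F(a)$ is nondecreasing in $a\ge0$ for each $s\ge0$. Examples are mixtures of exponentials, Lomax laws, and Weibull laws of shape at most one.

**Theorem 4.** In the stationary setting with unknown DFR laws and arbitrary capacities, a randomized algorithm earns at least $(1-1/e)\mathrm{OPT}$ in expectation.

This is optimal by [14].

**What remains open.** We do not prove $1-1/e$ at capacity one for arbitrary $F_i$. In the $(R,D)$ parametrization with $R=D^{o(1)}$, Theorem 1 has the optimal leading term, but we do not determine the second-order term.

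**Approach.** In all our algorithms, each unit responds to a stream of jobs that its own past randomness cannot influence. In Section 2 this is a deterministic stream of expected marginal rewards. In Section 4, once priorities are fixed, it is the overflow from units of higher priority.

## 2. Proof of Theorem 1

We use exponential prices, as in [3, 11]. Passing a job through the units in sequence is inspired by [2], and [15] also rounds unit by unit. The new steps are to price each job at its exact expected marginal reward and to bound the load up to an additive constant.

### 2.1 The algorithm

Regard every unit as a separate server of capacity one. Set
$$L=\ln(eD),\quad \Lambda=\ln(eW),\quad \eta=\frac1{4L},\quad \sigma=\frac1\Lambda,\quad C=\ln(WL\Lambda)+4.3 .$$
Define the occupancy function and a slightly padded version of it:
$$a_{ij}(\tau)=\Pr[t_j\le\tau<t_j+T_{ij}],\qquad \tilde a_{ij}(\tau)=\Pr[t_j\le\tau<t_j+T_{ij}+\sigma].$$
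Unit $i$ keeps a function $Z_i(\tau)$, initially zero. Its *price* is $\pi_i=\eta(e^{Z_i}-1)$. Integrals without limits are over time.

**Planning step.** When job $j$ arrives, order its compatible units by nonincreasing $w_{ij}$ and set $q=1$. Process the units in this order for as long as $q\ge1/2$. To process unit $i$:

1. Set $v_{ij}=q\,w_{ij}$.
2. Let $z_{ij}$ be the least $z\ge0$ with $\int\eta\,(e^{Z_i+z\tilde a_{ij}}-1)\,a_{ij}\ge v_{ij}$.
3. Replace $Z_i$ by $Z_i+z_{ij}\tilde a_{ij}$.
4. Set $x_{ij}=\dfrac{z_{ij}}{C}\Bigl(1+\dfrac{\eta d_{ij}}{v_{ij}}\Bigr)$ and replace $q$ by $q(1-x_{ij})$.

For all other units, set $z_{ij}=x_{ij}=0$.

The integral in step 2 is continuous, increasing and unbounded in $z$. So $z_{ij}$ exists, and equality holds whenever $z_{ij}>0$. Every processed pair satisfies $d_{ij}/2\le v_{ij}\le W$. All these quantities are deterministic.

**Assignment step.** Each unit keeps a virtual schedule. If unit $i$ is virtually free, it *volunteers* for job $j$, using a fresh coin, with probability
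$$\frac{x_{ij}}{1-\sum_{l<j}x_{il}a_{il}(t_j)},$$
where $0/0=0$. The job goes to the first volunteer in the order above.

Every volunteer becomes virtually busy. The chosen one uses the real duration. Each other volunteer $i$ uses an independent sample of $T_{ij}$. Thus a virtually free unit is really free.

### 2.2 Feasibility

The next lemma shows that the volunteering probabilities lie in $[0,1]$.

**Lemma 1.** For all $i$ and $j$, $\ \sum_{l\le j}x_{il}a_{il}(t_j)\le1$.

*Proof.* Drop the index $i$. Suppose $z_l>0$ and that, just after job $l$, we have $Z\ge s$ on $[t_l,t_l+\gamma)$ for some $\gamma\in(0,1]$. Since $a_l=1$ on that interval, equality in step 2 gives $\gamma\eta(e^s-1)\le v_l$. That is,
$$s\le\ln\bigl(1+v_l/(\gamma\eta)\bigr).\tag{1}$$

Put $t=t_j$ and $\mu_l=z_la_l(t)$. Consider only jobs $l\le j$ with $\mu_l>0$.

For $k\le l$ and $\tau\in[t_l,t_l+\sigma)$, we have $\tau\ge t_k$ and $\tau-\sigma<t$. Therefore $\tilde a_k(\tau)\ge a_k(t)$, and (1) gives
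$$\sum_{k\le l}\mu_k\le\ln\bigl(1+v_l/(\sigma\eta)\bigr).\tag{2}$$

We also need a bound that does not involve $\sigma$. For every $V>0$,
$$\sum_{l:\,v_l\le V}\mu_l\le2\ln(1+2V/\eta).\tag{3}$$
To prove it, split these jobs into those arriving by time $t-\frac12$ and those arriving later. In either group, let $l$ be the last job, let $k$ be any job of the group, and let $\tau\in[t_l,t_l+\frac12)$.

* In the first group $t_k\le\tau<t$, so $a_k(\tau)\ge a_k(t)$.
* In the second group $t_k\le\tau<t_k+1$, so $a_k(\tau)=1$.

Applying (1) with $\gamma=\frac12$ to each group proves (3).

Next, $d_l/v_l\le\min(2,D/v_l)=\int_0^2\mathbf 1[v_l\le D/u]\,du$. By (3),
$$\sum_l\mu_l\frac{d_l}{v_l}\le\int_0^2 2\ln\Bigl(1+\frac{2D}{\eta u}\Bigr)du\le4\int_0^1\ln\frac{1+D/\eta}{u}\,du=4\bigl(1+\ln(1+D/\eta)\bigr).$$
Combining this with (2),
$$C\sum_{l\le j}x_la_l(t)\le\ln(5WL\Lambda)+\frac{L+\ln5+\ln L}{L}\le\ln(WL\Lambda)+1+2\ln5<C .$$
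Here we used $\ln 5+\ln L\le L\ln5$ for $L\ge1$. ∎

### 2.3 Reward and optimum

**Lemma 2.** The expected reward from job $j$ is $A_j=\sum_i x_{ij}v_{ij}$, summed over the processed units.

*Proof.* Given the past and the set of volunteers, their virtual durations are independent with the prescribed laws, whichever volunteer is chosen. Each volunteering decision uses only the unit's own virtual state and a fresh coin. So the virtual schedules of different units are independent.

We show by induction on $j$ that unit $i$ volunteers for $j$ with probability $x_{ij}$. Its virtual busy periods are disjoint. By the induction hypothesis, it is therefore busy when $j$ arrives with probability $\sum_{l<j}x_{il}a_{il}(t_j)$. The volunteering rule then gives probability $x_{ij}$.

By independence, $i$ is the first volunteer with probability $qx_{ij}$, where $q$ is the value used in step 1. ∎

**Lemma 3.** With the final prices, $\mathrm{OPT}\le2\sum_jA_j+\sum_i\int\pi_i$.

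*Proof.* Fix a compatible pair $(i,j)$. Let $q$ be the probability that no unit before $i$ volunteers for $j$. Those units have rewards at least $w_{ij}$, so $A_j\ge(1-q)w_{ij}$.

If $i$ was processed, then $\int\pi_ia_{ij}\ge qw_{ij}$, because prices never decrease. Otherwise $q<1/2$. In both cases
$$w_{ij}\le2A_j+\int\pi_ia_{ij}.\tag{4}$$

Let $y_{ij}$ be the probability that the optimal policy assigns $j$ to unit $i$. Then $\sum_iy_{ij}\le1$. The decision on a job is independent of its duration, so also $\sum_jy_{ij}a_{ij}(\tau)\le1$ for all $\tau$. Multiply (4) by $y_{ij}$ and sum. ∎

It remains to bound the prices. Consider an update with $z=z_{ij}>0$, drop the indices, and let $p=\eta e^{Z}$ just after it. Equality in step 2 says $\int pa=v+\eta d$.

The function $p$ is nonincreasing on $[t_j,\infty)$. So for every $T\ge1$,
$$\int_{t_j}^{t_j+T+\sigma}p\le(1+\sigma)\int_{t_j}^{t_j+T}p .$$
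Taking expectations over $T$, the update increases $\int\pi$ by
$$\int p\,(1-e^{-z\tilde a})\le z\int p\,\tilde a\le(1+\sigma)\,z\,(v+\eta d).\tag{5}$$

The right side equals $(1+\sigma)Cxv$. By Lemmas 2 and 3, the ratio is at most $2+(1+\sigma)C$. Since $\ln L\le\ln\Lambda\le\Lambda-1$, we have $\sigma C\le3+1.3/\Lambda\le4.3$. The ratio is therefore at most $\ln(WL\Lambda)+10.6$.

### 2.4 Unknown parameters

Take $\eta=\sigma=1$. Fix a positive nonincreasing probability density $f$ on $[0,\infty)$, and in step 4 set
$$x_{ij}=z_{ij}\,f\bigl(\ln(1+v_{ij})\bigr).$$

Write $s_l=\sum_{k\le l}\mu_k$. By (2), the sum in Lemma 1 is at most $\sum_l(s_l-s_{l-1})f(s_l)\le1$. Lemmas 2 and 3 are unchanged.

By (5), each update costs at most $2z(v+d)\le6zv$. So the ratio is at most $2+6/f(\ln(1+W))$. Choosing $f(s)$ proportional to $1/\bigl((s+2)\ln^{1+\varepsilon}(s+2)\bigr)$ completes the proof of Theorem 1. ∎

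## 3. Proof of Theorem 2

An increasing sequence of rewards already forces ratio about $\ln W$. We show that any load left over from earlier jobs costs the algorithm an amount exponential in that load. Two further constructions then multiply this cost, one by $\ln R$ and one by $\ln\min(R,D)$.

Rounding down changes the claimed bounds by $O(1)$. So assume that $R,D,W$ are integers with $\max(R,D)\le W\le RD$. Fix an algorithm of ratio $\rho$ for one server of capacity $c$, and put
$$\xi=\rho-\ln W .$$

### 3.1 A deterministic game

An *offer* is a batch of $c$ identical jobs. Its *weight* $z$ is $\rho/c$ times the expected number of them that the algorithm accepts. The weight is a number determined by the input up to and including that offer. An oblivious adversary may therefore choose each offer as a function of earlier weights.

The *load* at time $t$ is the total weight of the offers made so far whose intervals contain $t$. It is at most $\rho$.

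The adversary *marks* some offers with pairwise disjoint intervals. The *surplus* is
$$K=\sum_{\text{offers}}wz-\sum_{\text{marked offers}}w .$$
The optimum can accept all marked offers, so competitiveness forces $K\ge0$ at all times.

A *state at time $t$* is a history in which all offers were made by time $t$ and all marked offers end by time $t$.

A *ramp* is a sequence of simultaneous offers with rewards $1,2,\dots,N$ and weights $z_1,\dots,z_N$. The first offer may be omitted, in which case $z_1=0$. Put $B_k=\sum_{l\le k}lz_l$. Summation by parts gives, for $0\le s\le N$,
$$\sum_{k=s+1}^Nz_k=\frac{B_N}{N+1}-\frac{B_s}{s+1}+\sum_{k=s+1}^N\frac{B_k}{k(k+1)}.\tag{6}$$

### 3.2 Load costs surplus

**Lemma 4.** Consider a state at time $t$ with surplus $K$ and load $\zeta$. Using integer durations, the adversary can reach a state at time $t+1$ with surplus $K-\delta$, where $0\le\delta\le R$ and
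$$\zeta\le\xi+\ln(\delta+2)+1+K/R .$$

*Proof.* Consider the weights the algorithm would give to the ramp $k=1,\dots,W$ at time $t$ with durations $\lceil k/R\rceil$. All these offers are admissible. Let
$$\delta=\max_{0\le k\le R}(k-B_k).$$
The adversary stops the ramp at a maximizer $k$ and marks that offer, or does nothing if $k=0$. The marked offer has duration one, so this reaches the required state.

Now consider the full ramp. For $k\le R$ we have $B_k\ge k-\delta$. For $k>R$ we have $B_k\ge k-K$, since the adversary could stop at $k$ and mark it. Put $k_0=\lfloor\delta\rfloor+1$. The load bound and (6) give
$$\rho-\zeta\ge\sum_{k=k_0}^W\frac{B_k}{k(k+1)}\ge\sum_{k=k_0}^W\frac1{k+1}-\frac{\delta}{k_0}-\frac KR\ge\ln\frac W{\delta+2}-1-\frac KR. \qquad∎$$

In the empty state $K=0$, which forces $\delta=0$. So Lemma 4 gives $\xi\ge-2$, and this proves the theorem for bounded $R$. From now on, assume that $R$ exceeds a large absolute constant. Assume also that $\xi\le2\ln\ln R$, since otherwise we are done.

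We need a crude bound on how much the algorithm can accept. Any ramp started from a state with surplus $K\le R$ satisfies
$$B_k\le4k\ln R\qquad(1\le k\le R/2).\tag{7}$$
Indeed, after offer $k$ the load is at least $B_k/k$ and the surplus is $K+B_k$. Lemma 4 then gives $B_k/k\le\xi+\ln(R+2)+2+B_k/(2k)$, which implies (7).

### 3.3 A ramp with decreasing durations

**Lemma 5.** Consider a state at time $t$ with surplus $K\le R^{1/4}$. Suppose the offers ending at time $t+2$ or later have total weight at least $\zeta$. Then the adversary can reach a state at time $t+3$ with surplus $K-\delta$, where
$$\delta\ge\max\Bigl(0,\ \frac{e^{\zeta-\xi}\ln R}{14e^3}-4\Bigr).$$

*Proof.* Let $N=\lfloor\sqrt R\rfloor$. Consider the ramp $k=2,\dots,N$ at time $t$ with durations $1+1/k$. These offers are admissible. Put
$$Y_k=\sum_{l\le k}\frac{B_l}{l(l+1)},\qquad\beta=e^{\zeta-\xi-2}.$$

For each $k$, the adversary has the following strategy: stop after offer $k$, mark it, and apply Lemma 4 at time $t+1+1/k$.

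At that time, all earlier offers of the ramp are still running. So by (6) the load is at least $\zeta+Y_{k-1}$. By (7) the surplus $K+B_k-k$ is at most $R$. The whole strategy therefore lowers the surplus by at least
$$k-B_k+\beta e^{Y_{k-1}}-2 .$$

Let $\delta$ be the largest decrease achieved by one of these strategies or by doing nothing. Then $0\le\delta\le K$. With $h=\lceil\delta\rceil+2$,
$$B_k\ge k-h+\beta e^{Y_{k-1}}\qquad(2\le k\le N).\tag{8}$$

For $h-1\le k\le N$, define
$$G_k=\sum_{l=h}^k\frac{l-h}{l(l+1)},\qquad X_k=Y_k-G_k .$$
Then $G_k\ge\ln\frac{k+2}{h+1}-1$ and $X_{h-1}\ge0$. Put $\gamma=\beta/(e(h+1))$. For $h\le k\le N$, (8) gives
$$X_k-X_{k-1}=\frac{B_k-k+h}{k(k+1)}\ge\frac{\beta e^{X_{k-1}+G_{k-1}}}{k(k+1)}\ge\frac{\gamma\,e^{X_{k-1}}}{k}.$$
In particular, every $X_k$ is nonnegative.

Now let $R^{1/3}\le k\le N$. Then $k\ge h$, and (7) gives $X_k-X_{k-1}\le4\ln R/k\le1$. Since $1-e^{-s}\ge s/2$ on $[0,1]$,
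$$e^{-X_{k-1}}-e^{-X_k}\ge\frac{\gamma}{2k}.$$
Sum over these $k$. The left sides total at most 1, and $\sum1/k\ge\frac17\ln R$ for large $R$. Hence $\gamma\ln R\le14$, so
$$\delta+4\ge h+1\ge\frac{\beta\ln R}{14e}. \qquad∎$$

### 3.4 A ramp with increasing durations

Let $M=\min(D,\lfloor R^{1/8}\rfloor)\ge2$. At time 0, present the ramp $k=2,\dots,M$ in which offer $k$ has duration $k$. Mark nothing.

Competitiveness on each prefix gives $B_k\ge k$ for $k\ge2$. By (7), the surplus is $B_M\le R^{1/4}$. Put
$$b_k=\frac{B_k}{k+1},\qquad A=b_M,\qquad \varepsilon_k=b_k-\frac k{k+1}\ge0\ \ (k\ge2),\qquad Q=\sum_{k=2}^M\frac{\varepsilon_k}k .$$
For $1\le s\le M$, let $\zeta_s=\sum_{k>s}z_k$. By (6),
$$\zeta_s=A-b_s+\sum_{k=s+1}^M\frac{b_k}{k}.$$
Since $b_1=0$, this gives
$$\zeta_1\ge A+Q+\ln\frac{M+2}3,\qquad \zeta_s\ge A-1-\varepsilon_s+\ln\frac{M+2}{3s}\quad(s\ge2).$$
Use $e^x\ge1+x$ and write $H_M=\sum_{s=1}^M1/s$. The terms $\varepsilon_s$ cancel:
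$$\sum_{s=1}^Me^{\zeta_s}\ge\frac{e^{A-1}(M+2)}3\Bigl(1+Q+\sum_{s=2}^M\frac{1-\varepsilon_s}s\Bigr)=\frac{e^{A-1}(M+2)H_M}3.\tag{9}$$

Now apply Lemma 5 at the times $t=s-1$ for $s=1,4,7,\dots\le M$. We may take $\zeta=\zeta_s$, because the offers with $k>s$ end at time $t+2$ or later. No application increases the surplus, so the hypothesis of the lemma continues to hold.

Since $\zeta_s$ is nonincreasing, the chosen values of $s$ contribute at least a third of the sum in (9). The surplus starts at $A(M+1)$ and stays nonnegative. Therefore
$$A(M+1)\ \ge\ \frac{e^{-\xi}\ln R}{14e^3}\cdot\frac{e^{A-1}(M+2)H_M}{9}-4M .$$
As $A+4\le4e^A$, we get $e^\xi=\Omega(H_M\ln R)$. Finally, $H_M\ge\ln(M+1)\ge\frac18\ln\min(R,D)$. This proves the first bound.

For integer durations, apply Lemma 4 in place of Lemma 5, at every time $t=s-1$ with $1\le s\le M$. Each application lowers the surplus by at least $e^{\zeta_s-\xi-2}-2$. The same calculation with (9) gives $e^\xi=\Omega(H_M)$. ∎

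## 4. The stationary setting

A *priority rule* gives each unit a fixed nonnegative bid. It assigns each job to the compatible free unit with the highest bid, breaking ties in a fixed order.

Let $\lambda_j$ be the bid of the unit that serves job $j$, or 0 if none does. Suppose unit $u$ has reward $r_u$, bids $b_u$, and serves $N_u$ jobs. Then
$$\mathrm{ALG}=\sum_j\lambda_j+\sum_u(r_u-b_u)N_u.\tag{10}$$

We may assume that each unit draws its durations from its own i.i.d. list. We run the optimal policy with durations and coins independent of the algorithm's.

**Lemma 6.** Fix the bids and a unit $u$ of server $i$. Let $U$ be the random set of jobs compatible with $i$ that are not served by any unit of higher priority than $u$. Let $S$ be the set of jobs served by any one unit of $i$ under the optimal policy. Then
$$\mathbb E N_u\ge\mathbb E|S\cap U| .$$

*Proof.* The units above $u$ evolve without reference to $u$ or to lower units. So $U$ is independent of the list of $u$ and of the optimal policy. Condition on $U$. Unit $u$ takes exactly those jobs of $U$ at which it is free.

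We now use a list coupling, as in [12]. Let $T_1,T_2,\dots$ be the list of $u$. Give the optimal unit duration $T_n$ for its $n$th job in $U$, and independent durations for its other jobs. The optimal policy does not see a duration before making the assignment, so this preserves its law.

Let $s_n$ be the index of the optimal unit's $n$th job in $U$, and let $g_n$ be the index of the $n$th job of $u$. We claim that whenever $s_n$ exists, $g_n$ exists and $g_n\le s_n$. This is clear for $n=1$. If it holds for $n$ and $s_{n+1}$ exists, then
$$t_{g_n}+T_n\le t_{s_n}+T_n\le t_{s_{n+1}} .$$
So $u$ has finished its $n$th job when job $s_{n+1}$ arrives, and $g_{n+1}\le s_{n+1}$. Thus $N_u\ge|S\cap U|$ under the coupling. ∎

### 4.1 Proof of Theorem 3

Give the $k$th unit of server $i$ the bid
$$b_{ik}=r_i\bigl(1-(1+1/c_i)^{k-1-c_i}\bigr),\qquad k=1,\dots,c_i .$$
This is the rank-based rule of [12] with the discounts used in [8]. The formula gives $b_{i,c_i+1}=0$ and
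$$b_{ik}-b_{i,k+1}=(r_i-b_{ik})/c_i.\tag{11}$$

Let $U_{ik}$ be the set in Lemma 6 for this unit. Then $U_{i1}\supseteq U_{i2}\supseteq\cdots$. If job $j$ is compatible with $i$ and $j\notin U_{ik}$, then $\lambda_j\ge b_{ik}$. Telescoping gives
$$\lambda_j\ge b_{i1}-\sum_{k=1}^{c_i}(b_{ik}-b_{i,k+1})\,\mathbf 1[j\in U_{ik}].\tag{12}$$

Let $S_i$ be the set of jobs that the optimal policy assigns to server $i$. Applying Lemma 6 to each of its $c_i$ units gives $\mathbb E|S_i\cap U_{ik}|\le c_i\,\mathbb EN_{ik}$. Sum (12) over $j\in S_i$ and use (11):
$$\mathbb E\sum_{j\in S_i}\lambda_j+\sum_k(r_i-b_{ik})\,\mathbb EN_{ik}\ge b_{i1}\,\mathbb E|S_i| .$$

The sets $S_i$ are disjoint. So summing over $i$ and using (10) gives
$$\mathbb E[\mathrm{ALG}]\ge\sum_i\bigl(1-(1+1/c_i)^{-c_i}\bigr)\,r_i\,\mathbb E|S_i|\ge\bigl(1-(1+1/c)^{-c}\bigr)\mathrm{OPT}. \qquad∎$$

### 4.2 Proof of Theorem 4

We use Perturbed Greedy [1]. Each unit $u$ draws $y_u$ uniformly from $[0,1]$, once, and bids $r_u(1-e^{y_u-1})$. The split (10) is then that of [10].

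Fix a unit $u$. Let $\lambda_j^{-u}$ be the winning bid for job $j$ in the system without $u$, or 0 if the job is not served there.

**Lemma 7.** For DFR laws and any fixed bids, $\mathbb E\lambda_j\ge\mathbb E\lambda_j^{-u}$.

*Proof.* Call the system with $u$ *full* and the system without it *reduced*. The *age* of a busy unit is the time since its current job began. We couple the two systems so that the following invariant holds.

> Every unit $v\ne u$ that is busy in the full system is also busy in the reduced system, with an age there that is at least as large.

Consider a gap of length $s$ between arrivals. Given the history, a busy unit of age $a$ stays busy with probability $\bar F(a+s)/\bar F(a)$, independently of the other units. This probability is nondecreasing in $a$. So using the same uniform variable for $v$ in both systems preserves the invariant.

Now consider an arrival. Every unit that is free in the reduced system is free in the full system. A unit that was already busy in the full system is busy in both and is unaffected. It remains to consider a unit $v\ne u$ chosen by the full system.

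* If $v$ is busy in the reduced system, its age there is at least 0, as required.
* If $v$ is free in the reduced system, it is the best compatible free unit there too. Both systems choose it.

So the invariant always holds, and it implies $\lambda_j\ge\lambda_j^{-u}$. ∎

Let $p_{uj}$ be the probability that the optimal policy assigns job $j$ to unit $u$. Write $b(y)=r_u(1-e^{y-1})$.

Condition on $y_u=y$. Ties between bids have probability zero, and the units bidding above $b(y)$ are unaffected by $u$. So a compatible job $j$ belongs to the set $U$ of Lemma 6 with probability $\Pr[\lambda_j^{-u}\le b(y)]$. Since $r_u-b(y)=-b'(y)$, Lemma 6 gives
$$\begin{aligned}\mathbb E[(r_u-b_u)N_u]&\ge\sum_jp_{uj}\int_0^1\bigl(-b'(y)\bigr)\Pr[\lambda_j^{-u}\le b(y)]\,dy\\&=\sum_jp_{uj}\int_0^{(1-1/e)r_u}\Pr[\lambda_j^{-u}\le b]\,db\\&\ge\sum_jp_{uj}\bigl((1-1/e)r_u-\mathbb E\lambda_j^{-u}\bigr).\end{aligned}$$

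By Lemma 7 we may replace $\mathbb E\lambda_j^{-u}$ by $\mathbb E\lambda_j$. Sum over $u$, and use $\sum_up_{uj}\le1$ together with (10). This gives
$$\mathbb E[\mathrm{ALG}]\ge(1-1/e)\sum_{u,j}p_{uj}r_u=(1-1/e)\,\mathrm{OPT}. \qquad∎$$
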